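\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand\C{\mathbb C}
\newcommand\NN{\mathbb N}
\newcommand\PP{\mathbb P}
\newcommand\Q{\mathbb Q}
\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\newcommand\TT{\mathbb T}
\newcommand\FF{\mathbb F}
\newcommand\cY{\mathcal Y}
\newcommand\fm{\mathfrak m}
\newcommand\fr{\mathfrak r}
\newcommand\bA{\mathbf A}
\newcommand\bB{\mathbf B}
\newcommand\bC{\mathbf C}
\newcommand\sx{\mathsf x}
\newcommand\sy{\mathsf y}
\newcommand\su{\mathsf u}
\newcommand\sv{\mathsf v}
\newcommand\sn{\mathsf n}
\newcommand\Aut{\operatorname{Aut}}
\newcommand\Tr{\operatorname{Tr}}
\newcommand\CT{\operatorname{CT}}
\newcommand\CH{\operatorname{CH}}
\newcommand\val{\operatorname{val}}
\newcommand\pt{\mathrm{pt}}
\newcommand\virt{\mathrm{virt}}

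\title{The quantum tropical vertex in positive degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $Y$ be a log Calabi-Yau surface with maximal boundary. By a theorem of Bousseau, quantum scattering diagrams in the plane count curves of all genera in $Y\times\PP^1$ which lie in a fiber and meet the boundary once. We extend this to curves of any degree $d$ over $\PP^1$, passing through $d$ given points of a fiber, with any number of contact points along $\partial Y\times\PP^1$. The diagram acquires one point emitting rays in all rational directions. Their functions are ratios of characteristic polynomials of the primitive words in two Ruijsenaars-Schneider matrices of size $d$. We also show that no formula of this shape exists for curves tangent to the fiber.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

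\subsection*{Statements of results}
Let $Y$ be the blow-up of a toric surface at smooth points of its boundary. Up to toric blow-ups, every log Calabi-Yau surface with maximal boundary is a deformation of such a surface. The main theorem of \cite{B} computes the maximal tangency invariants of $Y$ with insertion $(-1)^g\lambda_g$. These are the invariants of the log Calabi-Yau 3-fold $Z=Y\times\PP^1$ in degree zero over $\PP^1$. We treat all degrees. Here are informal statements.

\begin{thm}\label{intro_main}
Let $d,r\geqslant0$. Consider the all-genus log Gromov-Witten series of curves in $Z$ of degree $d$ over $\PP^1$, passing through $d$ given points of $Y\times\{\infty\}$, and meeting $\partial Y\times\PP^1$ at $r$ points with given contact orders and given images in $\PP^1$. With $q=e^{i\hbar}$, it is the constant term of a product of $r$ coefficients of an explicit quantum scattering diagram in the plane.
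\end{thm}

The precise statement is Theorem \ref{thm_main}. Its case $(d,r)=(0,1)$ is \cite[Theorem 3.1]{B}. When $Y$ is toric, no scattering remains to be done. For primitive contact orders $x_1,\dots,x_r\in\Z^2$, the series is then
\[ \left(2\sin\tfrac\hbar2\right)^r\CT\prod_{k=1}^r\Tr W_{x_k}\,,\]
where $W_x$ is the primitive word of class $x$ in two explicit $d\times d$ matrices $A$ and $B$. These matrices enter through an identity in the quantum torus.

\begin{thm}\label{intro_merge}
Let $d$ points of a nearly horizontal line each emit a ray in every primitive direction $a$, with function $(1-q^{1/2}z^a\hat z^a)/(1-q^{-1/2}z^a\hat z^a)$, where $z\in(\C^*)^2$ depends on the point. After scattering, the total function in the direction $a$ is
\[\det(1-q^{1/2}W_a\hat z^a)\big/\det(1-q^{-1/2}W_a\hat z^a)\,.\]
\end{thm}

The precise statement is Theorem \ref{thm_merge}.

One would also like to prescribe higher tangency along the fibers over $0$ and $\infty$. We do not compute those invariants. Proposition \ref{prop_nogo} shows that they admit no formula of the same shape, whatever functions are attached to the new rays.

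\subsection*{Context and motivations}

\subsubsection*{\textbf{Tropical vertex}}
Scattering diagrams are due to Kontsevich and Soibelman \cite{KS}. Their genus zero interpretation is due to Gross, Pandharipande and Siebert \cite{GPS}, and to Arg\"uz and Gross \cite{AG} in higher dimension. The higher genus theorem of \cite{B} rests on \cite{FS} and \cite{Btrop}. It has been used to construct quantum mirrors \cite{Bmir}, and extended to smooth boundaries \cite{Gr} and to descendants \cite{KSU}. These higher genus results all insert $\lambda_g$, so that tropical curves with cycles do not contribute. In positive degree they do contribute. We cut them into trees at $d$ points which emit rays. Points emitting rays already occur in the work of Gross on $\PP^2$ \cite{G}.

\subsubsection*{\textbf{3-folds}}
For toric 3-folds, Parker \cite{P} gave an all-genus tropical algorithm in the setting of exploded manifolds, and Maulik and Ranganathan \cite{MR2} proved the logarithmic Gromov-Witten/pairs correspondence. Do and Parker \cite{DP} found the quantum torus Lie algebra in the log version of the topological vertex. Our main geometric tool is the degeneration formula of \cite{R,MR1}, which was not available when \cite{B} was written.

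\subsubsection*{\textbf{Integrable systems}}
The matrix $B$ is the Lax matrix of Ruijsenaars and Schneider \cite{RS}, and $(A,B)$ is a point of the multiplicative Calogero-Moser space \cite{O}. A link between Calogero-Moser operators and curves in $\C^2\times\PP^1$ goes back to Okounkov and Pandharipande \cite{OP}. Theorem \ref{intro_merge} was suggested by the factorization by slopes of the toroidal $R$-matrix \cite{N}. The rational expressions in its proof are $q$-analogues of the Baker functions of Wilson \cite{W}.

\subsection*{Comments on the proof of Theorem \ref{intro_main}}
We degenerate $Y$ so that the $d$ points and the centers of the blow-ups have general tropical positions. The tropical Menelaus relation (see \cite{M}) then forces every tropical curve in $\R^3$ to consist of $d$ vertical lines and a horizontal graph. A dimension count reduces the horizontal graph to $r$ trees, and these are the trees of a planar scattering diagram. Theorem \ref{intro_merge} allows us to merge the $d$ points into one.

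\subsection*{Plan of the paper}
Sections \ref{sec_scat} and \ref{sec_gw} define the two sides, and Section \ref{sec_main} states the result. Section \ref{sec_trop} expands the diagrams in trees. Section \ref{sec_deg} contains the geometry and Section \ref{sec_merge} the algebra. They are combined in Section \ref{sec_end}. Section \ref{sec_nogo} is about higher tangency.

\section{Scattering}\label{sec_scat}

\subsection{Quantum torus}
Let $M=\Z^2$, with $\langle a,b\rangle=a^1b^2-a^2b^1$. We write $|a|$ for the divisibility of $a$ and $\|a\|$ for its sup norm. Put $K=\Q(q^{1/2})$ and $\{k\}=q^{k/2}-q^{-k/2}$. Thus $\{k\}=2i\sin(k\hbar/2)$ when $q=e^{i\hbar}$. The quantum torus has basis $\hat z^a$, $a\in M$, with $\hat z^a\hat z^b=q^{\langle a,b\rangle/2}\hat z^{a+b}$.

Coefficients are power series over $K$ in countably many variables. We work \emph{order by order}, that is, modulo monomial ideals of finite codimension.

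A \emph{wall} is a line or a half-line in $\R^2$ with a primitive direction $a$, which points away from the endpoint if there is one. It carries a Hamiltonian $\hat H=\sum_{k\geqslant1}h_k\hat z^{ka}$, where the $h_k$ have no constant term. Its function is $\exp\hat H$. A \emph{diagram} is a collection of walls, finite to each order. To a path $\gamma$ we attach the product of the factors $\exp(\pm\hat H)$ of the walls that it crosses, written from left to right, with the sign of $\langle\gamma',a\rangle$. A diagram is \emph{consistent} at a point if this product is $1$ for small loops around it.

\subsection{Sources}
Fix primitive vectors $\fm=(m_1,\dots,m_n)$, real numbers $c=(c_1,\dots,c_n)$ and points $P_1,\dots,P_d\in\R^2$. These positions are \emph{general} if the $c_j$ and the $2d$ coordinates of the $P_\alpha$ are linearly independent over $\Q$. Take variables $t_j$, and $s_{\alpha,a}$ for $a\in M-\{0\}$. Start with the following walls:
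\begin{itemize}
\item the lines $L_j=\{y:\langle m_j,y\rangle=c_j\}$, with direction $m_j$ and Hamiltonian
\[\sum_{\ell\geqslant1}\frac{(-1)^{\ell-1}}{\ell\{\ell\}}t_j^\ell\hat z^{\ell m_j}\,;\]
\item for each $\alpha$ and each primitive $a$, the half-line $P_\alpha+\R_{\geqslant0}a$, with Hamiltonian $\sum_{k\geqslant1}s_{\alpha,ka}\hat z^{ka}$.
\end{itemize}
We call the $P_\alpha$ \emph{sources}. By the algorithm of \cite{KS}, there is a unique way, up to merging walls with the same support, to add half-lines starting away from the sources so that the diagram is consistent away from the sources. For $x\in M-\{0\}$, let
\[H_x(c,P_1,\dots,P_d)\]
be the sum of the coefficients of $\hat z^x$ in the Hamiltonians of all the resulting walls. With no source, these are the coefficients of the outgoing Hamiltonians of \cite[Theorem 3.1]{B}.

With one source $P$, we write $s_a$ for $s_{1,a}$. By Lemma \ref{lem_finite} below, the coefficient of each monomial in $t$ in $H_x(c,P)$ is a polynomial in the $s_a$.

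\subsection{The Ruijsenaars-Schneider source}
Take variables $\xi_\alpha,\eta_\alpha$ for $1\leqslant\alpha\leqslant d$, and put $z_\alpha^a=\xi_\alpha^{a^1}\eta_\alpha^{a^2}$. Define
\[\zeta(w)=\frac{(1-qw)(1-q^{-1}w)}{(1-w)^2}=\zeta(w^{-1})\,,\qquad b_\alpha=\eta_\alpha\prod_{\beta>\alpha}\zeta(\xi_\alpha/\xi_\beta)\,,\]
and the $d\times d$ matrices
\[A=\operatorname{diag}(\xi_1,\dots,\xi_d)\,,\qquad B_{\alpha\beta}=\frac{(1-q)\,b_\alpha}{1-q\xi_\alpha/\xi_\beta}\,.\]
By the Cauchy determinant,
\begin{equation}\label{eq_cauchy}
\det B=\prod_\alpha b_\alpha\prod_{\alpha<\beta}\zeta(\xi_\alpha/\xi_\beta)^{-1}=\prod_\alpha\eta_\alpha\,.
\end{equation}

An element of the free group on two letters is primitive if it belongs to a basis. The primitive elements with a given primitive image $a\in\Z^2$ form one conjugacy class \cite{OZ}. Let $W_a$ be one of them, evaluated at $(A,B)$. For example, $W_{(1,0)}=A$, $W_{(0,1)}=B$ and $W_{(2,1)}=A^2B$. Put
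\[\rho_{ka}=-\frac{\{k\}}k\Tr W_a^k\,,\]
so that
\[f_a\coloneqq\exp\Big(\sum_{k\geqslant1}\rho_{ka}\hat z^{ka}\Big)=\frac{\det(1-q^{1/2}W_a\hat z^a)}{\det(1-q^{-1/2}W_a\hat z^a)}\,.\]
Let $\Lambda$ be the ring of series in the $\xi_\alpha^{\pm1},\eta_\alpha^{\pm1}$ supported on finitely many translates of the monoid generated by the $\xi_\alpha/\xi_{\alpha+1}$. We expand the $\rho_a$ in $\Lambda$, and write $\CT\colon\Lambda\to K$ for the constant term.

\section{Gromov-Witten theory of the 3-fold}\label{sec_gw}

Fix non-zero vectors $\mathbf x=(x_1,\dots,x_r)$ in $M$. Let $\overline Y$ be a smooth projective toric surface whose fan contains the rays through the $-m_j$ and the $x_k$. The choice does not matter, by \cite{AW}. Let $Y$ be the blow-up of $\overline Y$ at $n$ distinct points, the $j$-th in the interior of the divisor of $-m_j$. Let $E_j$ be the exceptional curves and $\partial Y$ the strict transform of the toric boundary. Put
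\[Z=Y\times\PP^1\,,\qquad\partial Z=(\partial Y\times\PP^1)\cup(Y\times\{0,\infty\})\,.\]
Contact orders along $\partial Z$ are elements of $M\oplus\Z$, with $(0,1)$ corresponding to $Y\times\{\infty\}$.

Let $p\in\NN^n$ satisfy $\sum p_jm_j=\sum x_k$. There is a unique curve class $\beta$ on $Y$ with $\beta\cdot E_j=p_j$ whose intersection numbers with the components of $\partial Y$ are those prescribed by $\mathbf x$. Let $\overline M_{g,p,d}(\mathbf x)$ be the space of connected genus $g$ stable log maps \cite{GS,AC} to $Z$ of class $(\beta,d)$. It has $r$ markings of contact orders $(x_k,0)$, together with $d$ \emph{top} markings of contact order $(0,1)$ and $d$ \emph{bottom} markings of contact order $(0,-1)$. Its virtual dimension is $r+2d$.

Let $\omega$ be the class of a fiber of $Z\to\PP^1$, and let $\mathrm{ev}^{\mathrm{top}}_\alpha$ be the evaluation maps to $Y$ at the top markings. Define
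\[N_{g,p,d}(\mathbf x)=\frac1{d!}\int_{[\overline M_{g,p,d}(\mathbf x)]^\virt}\prod_{k=1}^r\mathrm{ev}_k^*\omega\prod_{\alpha=1}^d(\mathrm{ev}_\alpha^{\mathrm{top}})^*\pt\,,\]
\[F_d(\mathbf x)=\sum_{p}\sum_{g\geqslant0}N_{g,p,d}(\mathbf x)\,\hbar^{2g-2+r+2d}\,t^p\,.\]
The factor $1/d!$ forgets the order of the bottom markings. The disconnected series is
\[F_d^\bullet(\mathbf x)=\sum\prod_{I\sqcup J}F_{|J|}\big((x_k)_{k\in I}\big)\,,\]
summed over the partitions of $\{1,\dots,r\}\sqcup\{1,\dots,d\}$ into non-empty blocks $I\sqcup J$. The series $F^\bullet$ determine the series $F$.

\section{Main result}\label{sec_main}

\subsection{Statement}

\begin{thm}\label{thm_main}
For every $\fm$, every $\mathbf x=(x_1,\dots,x_r)$, every $d\geqslant0$ and all general positions $(c,P)$ with one source, we have, with $q=e^{i\hbar}$,
\[F_d^\bullet(\mathbf x)=i^r\,\CT\prod_{k=1}^rH_{x_k}(c,P)\Big|_{s_a=\rho_a}\,.\]
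\end{thm}

The series $H_x(c,P)$ do not depend on $d$, which enters only as the size of the matrices. For $d=0$, all the $\rho_a$ vanish. If also $r=1$, then $N_{g,p,0}(x)$ is the $(-1)^g\lambda_g$ invariant of $Y$ by \cite[Lemma 2.2]{B}, and we recover \cite[Theorem 3.1]{B}.

\subsection{Examples}
Write $S=2\sin(\hbar/2)$, so that $\zeta(w)=1+S^2w/(1-w)^2$.

\subsubsection{A toric example}
If $n=0$, then $H_x=s_x$. Take $Y=\PP^2$, $\mathbf x=((1,0),(0,1),(-1,-1))$ and $d=2$. With $w=\xi_1/\xi_2$, we get
\begin{align*}
F_2^\bullet&=S^3\CT\big(\Tr A\cdot\Tr B\cdot\Tr(AB)^{-1}\big)\\
&=S^3\CT\big(\zeta(w)(2+w+w^{-1})\big)=2S^3+S^5\,.
\end{align*}
The connected part is $S^5$, so the genus zero invariant is $1$. Indeed, one line passes through two points, and it carries one function with simple poles at these points and given values at its three boundary points.

\subsubsection{An example with a cycle}
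Take $\fm=((1,0),(1,3))$, $x=(2,3)$, $p=(1,1)$ and $d=1$. Put $P$ between the incoming halves of $L_1$ and $L_2$. The two vertical rays from $P$ scatter on these lines, and the two new walls scatter with each other. This contributes $\{1\}t_1t_2\,s_{(0,1)}s_{(0,-1)}$ to $H_x$, and so $S^3t_1t_2$ to $F_1(x)$. The leading term has genus one. It counts the member of an elliptic pencil through a given point, with a copy of $\PP^1$ attached there.

\section{Scattering and tropical curves}\label{sec_trop}

\subsection{Plane graphs}
A \emph{plane graph} is a finite graph, possibly with legs, mapped to $\R^2$. Each oriented edge or leg $e$ carries a non-zero vector $u_e\in M$, which changes sign with the orientation. It maps to a segment of positive length or a half-line in that direction. Legs are oriented outwards. The \emph{defect} $\delta(y)$ is the sum of the vectors leaving the vertices which map to $y$.

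\begin{lem}\label{lem_graph}
\begin{enumerate}
\item For a vertical line containing no vertex,
\[\sum_{e\text{ crossing it}}\max(u_e^1,-u_e^1)=\sum_{y\text{ to its left}}\delta(y)^1+\sum_{\text{legs}}\max(0,-u_e^1)\,.\]
\item If $\sum_y\|\delta(y)\|+\sum_{\text{legs}}\|u_e\|\leqslant C$, then the norms of the vectors leaving any one point add up to at most $4C$.
\item If there are no legs, then $\sum_y\langle\delta(y),y\rangle=0$, and all edges lie in the convex hull of the points of non-zero defect.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), add up the defects to the left of the line. For (2), apply (1) and its horizontal analogue on both sides of the point. In (3), each edge contributes zero to the sum, being parallel to its vector. An extreme point of the convex hull of the edges has non-zero defect, because the vectors leaving it lie in an open half-plane.
\end{proof}

\subsection{Trees}
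For non-zero $a_1,\dots,a_k\in M$ with $k\geqslant2$, let $N^{\mathrm{trop}}$ be the Block-G\"ottsche count of rational tropical curves with fixed ends $-a_1,\dots,-a_k$ and one free end \cite[Section 6.1]{B}. Put $\sn(a_1,\dots,a_k)=\{1\}^{k-1}N^{\mathrm{trop}}$. We take it to be zero if $\sum a_l=0$, and it vanishes if the $a_l$ are all parallel.

Suppose that the Hamiltonians of the walls arriving at a point add up to $\sum h_a\hat z^a$. Then those of the walls created there add up to
\begin{equation}\label{eq_local}
\sum_{k\geqslant2}\frac1{k!}\sum_{a_1,\dots,a_k}\sn(a_1,\dots,a_k)\,h_{a_1}\cdots h_{a_k}\,\hat z^{a_1+\dots+a_k}\,.
\end{equation}
This is the theorem of Filippini and Stoppa \cite{FS}. The proof in \cite[Proposition 6.2]{B} applies to arbitrary coefficients $h_a$.

A \emph{tree} is a connected plane graph without cycles, oriented towards an outgoing root leg, of the following kind.
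\begin{itemize}
\item Each leaf is either an edge leaving some $P_\alpha$ with a vector $a$, of weight $s_{\alpha,a}$, or an edge coming from infinity along some $L_j$ with a vector $\ell m_j$, of weight $(-1)^{\ell-1}t_j^\ell/(\ell\{\ell\})$.
\item Each inner vertex has incoming vectors $a_1,\dots,a_k$, not all parallel, and outgoing vector $\sum a_l$. Its weight is $\sn(a_1,\dots,a_k)$.
\end{itemize}
A single leaf is also a tree. The weight of a tree is the product of these weights divided by its number of automorphisms. Its \emph{degree} $p$ is the exponent of $t$. Its \emph{charge} $\nu_\alpha$ is the sum of the vectors of its leaves at $P_\alpha$.

Cut the root at a point $y$, and cut the unbounded leaves anywhere. If the root vector is $u$, Lemma \ref{lem_graph}(3) gives the Menelaus relation
\begin{equation}\label{eq_menelaus}
\langle u,y\rangle=\sum_\alpha\langle\nu_\alpha,P_\alpha\rangle+\sum_jp_jc_j\,.
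\end{equation}

\begin{prop}\label{prop_trees}
For general positions, $H_x$ is the sum of the weights of the trees with root vector $x$.
\end{prop}

\begin{proof}
No root arrives at a source. Otherwise \eqref{eq_menelaus} with $y=P_\alpha$ would give $p=0$, $\nu_\alpha=u$ and $\nu_\beta=0$ for $\beta\neq\alpha$. The tree cut at $y$ would then have no defect, contradicting Lemma \ref{lem_graph}(3). The statement now follows from \eqref{eq_local} by induction on the order.
\end{proof}

A \emph{forest} is an $r$-tuple of trees with root vectors $x_1,\dots,x_r$ whose total charge at each source is zero.

\begin{lem}\label{lem_finite}
The trees with given root vector, degree and charges belong to a finite set of combinatorial types independent of the positions. So do the forests of given total degree. The set of types which are realized is constant near general positions.
\end{lem}

\begin{proof}
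Lemma \ref{lem_graph}(2) bounds the number of leaves and their vectors. By \eqref{eq_menelaus}, each edge lies on a line depending linearly on the positions, and each inner vertex is the intersection of two such lines. So the existence of a type is expressed by linear equations and strict inequalities with rational coefficients. At general positions, a rational linear form which vanishes is identically zero.
\end{proof}

Define a $K[\![t]\!]$-linear functional $\langle\!\langle-\rangle\!\rangle$ as follows. It sends a monomial $\prod s_{\alpha,a}$ to $\prod(-\{|a|\}/|a|)$ if its total charge at each source is zero, and to $0$ otherwise. By Lemma \ref{lem_finite}, it is defined on $\prod_kH_{x_k}$, where it is a sum over forests.

\section{Degeneration}\label{sec_deg}

\subsection{Statement}

\begin{prop}\label{prop_deg}
For general positions with $d$ sources,
\[F_d^\bullet(\mathbf x)=i^r\Big\langle\!\Big\langle\prod_{k=1}^rH_{x_k}(c,P_1,\dots,P_d)\Big\rangle\!\Big\rangle\,.\]
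\end{prop}

A forest is \emph{connected} if gluing its trees to the $d$ sources along their leaves gives a connected graph. It is enough to show that $F_d(\mathbf x)$ is $i^r$ times the sum over connected forests. We fix $p$ for the rest of this section.

\subsection{The degeneration formula}
For a torus $\TT$, let $\CH(\TT)$ be the direct limit of the rational Chow rings of its smooth projective toric compactifications. Its top degree part is spanned by the class of a point. For characters $\chi_1,\dots,\chi_k$, the product $\prod\chi_l^*\pt$ is zero if the $\chi_l$ are linearly dependent, since it is pulled back from a torus of smaller dimension. It is the class of a point if they form a basis.

We use the degeneration formula of Ranganathan \cite[Theorem B]{R}, in the numerical form of Maulik and Ranganathan \cite[Theorem B]{MR1}; see also \cite[Theorem 31]{R2}. Take a projective toroidal degeneration with horizontal boundary, and insertions which extend over the family. The connected series $\sum_gN_g\hbar^{2g-2+\#\text{markings}}$ of the general fiber is a sum of terms $I(\gamma)$. Here $\gamma$ is a connected tropical curve without contracted edges in the polyhedral complex of the special fiber, with a curve class $\beta_V$ at each vertex. The set of such $\gamma$ depends on an auxiliary subdivision and contains all rigid ones.

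Each vertex $V$ determines a 3-fold, and each edge or leg $e$ a divisor $D_e$. Let $[V]$ be the pushforward of the virtual class at $V$ to the logarithmic Chow ring of $\prod_{e\ni V}D_e$, summed over the genus with weight $\hbar^{2g-2+\val V}$. In our cases each $D_e$ will be a toric surface with its toric boundary. Calling its torus $\TT_e$, the formula reads
\begin{equation}\label{eq_deg}
I(\gamma)=\frac{\prod_{e\text{ bounded}}|u_e|}{|\Aut\gamma|}\,\deg\Big(\prod_V[V]\cdot\text{insertions}\Big)\,,
\end{equation}
with the product taken in $\CH(\prod_e\TT_e)$. For a log Calabi-Yau degeneration, $[V]$ has codimension $\val V$.

A bivalent genus zero vertex which is a totally ramified cover of a fiber of a $\PP^1$-bundle is \emph{trivial}. Its class is the diagonal divided by $|u_e|$, so it can be erased without changing \eqref{eq_deg}.

\subsection{Degeneration set-up}
Let $(c,P_1,\dots,P_d)$ be rational and let $N$ be a large integer; both will be specified below. Subdivide $\R^2$ by the following lines:
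\begin{itemize}
\item the lines $L_j$;
\item the horizontal and vertical lines through each $P_\alpha$;
\item the lines spanned by the rays of the fan of $\overline Y$;
\item the four lines $y^1=\pm N$ and $y^2=\pm N$.
\end{itemize}
After rescaling, this defines a projective toric degeneration $\overline\cY\to\mathbb A^1$ of a toric modification of $\overline Y$. Write each of these lines as $\{\lambda=0\}$, with $\lambda$ affine and with primitive linear part. The monomial of $\lambda$ is a morphism $\overline\cY\to\PP^1$. Let $\Theta$ be the sum of the pullbacks of $\mathcal O(1)$. It is nef, and corresponds to the convex function $\theta=\sum_\lambda\max(0,\lambda)$.

Let $\fr_j=v_j-\R_{\geqslant0}m_j$ be the unbounded edge of the subdivision on $L_j$ in the direction $-m_j$. In the horizontal divisor of $-m_j$, let $\sigma_j$ be the section on which the monomial of $L_j$ equals $1$. It meets the special fiber in the open stratum of $\fr_j$. Blow up the $\sigma_j$, with exceptional divisor $\mathcal E$, and take the strict transform of the boundary. This gives a toroidal degeneration $\cY$ with the same polyhedral complex.

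We apply \eqref{eq_deg} to $\cY\times\PP^1$. Its complex has support $\R^2\times\R$, and we call the last coordinate the \emph{height}. From now on, horizontal and vertical refer to the height. We extend $\omega$ by the fiber over $1\in\PP^1$. We extend the $\alpha$-th point by a section through the open stratum of $P_\alpha$. So we only consider curves $\gamma$ whose horizontal legs have height $0$ and whose $\alpha$-th top leg lies over $P_\alpha$.

Put $k_V=\beta_V\cdot\mathcal E$. This is zero unless $V$ lies over some $\fr_j$. Let $\theta_j$ be the slope of $\theta$ along $\fr_j$, and let $\partial_e\theta$ be its derivative at $V$ along the vector $u_e$ leaving $V$. The pullback of the toric divisor of a piecewise linear function contains the $j$-th exceptional divisor with multiplicity equal to its slope along $\fr_j$. Applying this to linear functions and to $\theta$ gives
\begin{equation}\label{eq_balance}
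\sum_{e\ni V}u_e=(k_Vm_j,0)\,,\qquad\beta_V\cdot\Theta=\sum_{e\ni V}\partial_e\theta+k_V\theta_j\,.
\end{equation}

\begin{lem}\label{lem_nef}
We have $\beta_V\cdot\Theta\geqslant\max(0,k_V)$.
\end{lem}

\begin{proof}
Let $V$ lie over $\fr_j$. The line $L_j$ and a second line through $v_j$ define a morphism $\overline\cY\to\PP^1\times\PP^1$. It contracts $\sigma_j$ to a point, whose only preimage in the special fiber is $\sigma_j(0)$. Pull back the curves of bidegree $(1,1)$ through this point and subtract the $j$-th exceptional divisor. The resulting linear system has no base curve in the special fiber of $\cY$, except possibly the exceptional curve, on which its degree is $1$. So its degree on $\beta_V$ is non-negative. The other summands of $\Theta$ are nef.
\end{proof}

Since $\sum_Vk_V=\sum_jp_j\geqslant0$, we get $\sum_V\max(k_V,-k_V)\leqslant2\beta\cdot\Theta$. The right side depends only on the directions of the lines. So there is a constant $C$, independent of the positions and of $N$, such that Lemma \ref{lem_graph}(2) applies to the projection to $\R^2$ of every $\gamma$. We enlarge $C$ so that it exceeds $2\beta\cdot\Theta$ and the $\|m_j\|$, and so that Lemma \ref{lem_graph}(2) also applies to every forest of degree $p$.

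We can now make our choices. We take rational positions close enough to the given general ones that the same types of forests are realized, and that
\begin{equation}\label{eq_generic}
\sum_\alpha\langle\nu_\alpha,P_\alpha\rangle+\sum_jk_jc_j\neq0
\end{equation}
for all integral $(\nu,k)\neq0$ with entries bounded by $4C$.

Call a line \emph{special} if it has an equation $\langle u,y\rangle=\sum\langle\nu_\alpha,P_\alpha\rangle+\sum k_jc_j$ with $u,\nu,k$ integral and bounded by $4C$. We take $N$ so large that the open square $\|y\|<N$ contains the $P_\alpha$ and all intersection points of distinct special lines. Then $\fr_j$ meets no special line other than $L_j$.

\subsection{Classification of tropical curves}

\begin{lem}\label{lem_closed}
Let $\Gamma$ be a set of bounded non-vertical edges of $\gamma$. Suppose that, at each vertex not over a source, $\Gamma$ contains either all the non-vertical edges and legs, or none of them. Then $\Gamma$ is empty.
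\end{lem}

\begin{proof}
Project $\Gamma$ to $\R^2$. Its defects are vectors $\nu_\alpha$ at the $P_\alpha$, and multiples of $m_j$ along $\fr_j$, with sum $k_jm_j$. By Lemma \ref{lem_graph} and \eqref{eq_generic}, all $\nu_\alpha$ and $k_j$ vanish.

Add up $\partial_e\theta$ over both ends of all edges of $\Gamma$. By convexity the total is at most $0$. Also by convexity, the ends over $P_\alpha$ contribute at least $0$, because $\nu_\alpha=0$. By \eqref{eq_balance} and $k_j=0$, the other ends contribute $\sum\beta_V\cdot\Theta$, summed over the vertices of $\Gamma$ not over a source.

By Lemma \ref{lem_nef}, each of these vertices has $\beta_V\cdot\Theta=0$ and $k_V\leqslant0$. As $k_j=0$, each has $k_V=0$. So the projection has no defect, and Lemma \ref{lem_graph}(3) shows that it has no edge.
\end{proof}

\begin{prop}\label{prop_class}
The curve $\gamma$ consists of $d$ vertical lines of weight one over the $P_\alpha$ and of horizontal edges at height $0$. Each component of the complement of the vertical lines contains a horizontal leg.
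\end{prop}

\begin{proof}
We descend through the heights of the vertices. Suppose that above height $h\geqslant0$ the curve consists of the $d$ vertical half-lines. By \eqref{eq_balance}, vertical components are balanced at every vertex. So a vertex at height $h$ at the end of one of these half-lines has exactly one descending edge, with vertical component $-1$. Any other vertex at height $h$ has only horizontal edges.

If $h>0$, Lemma \ref{lem_closed} shows that there are no horizontal edges at height $h$. The descending edges are then vertical, and we continue. If $h=0$, apply Lemma \ref{lem_closed} to the non-vertical edges which reach a negative height. For the last assertion, apply it to a component without legs.
\end{proof}

\subsection{Gluing formula}
We allow slightly more general curves, as we will need them in Lemma \ref{lem_vertex}. Say that $\gamma$ is \emph{layered} if the following two conditions hold.
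\begin{itemize}
\item Its non-horizontal edges have vertical component $\pm1$ and form disjoint paths from top legs to bottom legs. We call these paths \emph{sheets}.
\item Each component of the complement of the sheets contains a horizontal leg.
\end{itemize}

For a horizontal edge $e$, the torus $\TT_e$ is the product of a planar factor $\C^*$ and of $\C^*\subset\PP^1$. Let $\pi_e$ and $\omega_e$ be their point classes. At a vertex $V$ off the sheets, the 3-fold is a product $Y_V\times\PP^1$ up to log modification, and the maps to $\PP^1$ are constant. The log tangent bundle of $\PP^1$ is trivial, so this factor adds the dual Hodge bundle to the obstructions. Hence
\[[V]=[V]_Y\cdot\Delta_V\,.\]
Here $[V]_Y$ is the divisor class on the planar factors obtained from $(-1)^g\lambda_g$ and the virtual class of $Y_V$. The class $\Delta_V$ is that of the subtorus where all coordinates in $\PP^1$ agree.

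\begin{lem}\label{lem_glue}
Let $\gamma$ be layered. Then $I(\gamma)=0$ unless each component of the complement of the sheets has no cycle and exactly one leg. In that case, orient the components towards their legs. Then
\[I(\gamma)=\frac{\prod_{e\text{ bounded}}|u_e|}{|\Aut\gamma|}\prod_VN_V\,.\]
For $V$ on a sheet, $N_V$ is the degree of $[V]$ times the point class of its upper edge and the classes $\omega_e$ of its horizontal edges. For $V$ off the sheets, it is the degree of $[V]_Y$ times the classes $\pi_e$ of its incoming edges.
\end{lem}

\begin{proof}
Take a component with first Betti number $b$, with $l\geqslant1$ legs, and with $E$ edges in all, including the legs and the edges ending on sheets. The classes $\Delta_V$ and the insertions give $E-1+b+l$ pullbacks of a point by characters of $(\C^*)^E$. Their product vanishes unless $b=0$ and $l=1$. In that case the characters form a basis, and the product is $\prod_e\omega_e$.

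Now go down each sheet, starting from the point class on its top leg. At each vertex, the product defining $N_V$ has top degree. So it is $N_V$ times the point classes of all adjacent edges. This provides the point class on the next edge of the sheet, and $\pi_e$ on every edge leaving it. Finally, follow each component towards its leg and use the same argument for the classes $[V]_Y$.
\end{proof}

\begin{lem}\label{lem_vertex}
The factors $N_V$ are as follows.
\begin{enumerate}
\item Let $V$ be off the sheets, with $Y_V$ toric, and with incoming vectors $a_1,\dots,a_k$ not all parallel. Then $N_V=i^{1-k}\sn(a_1,\dots,a_k)/\prod|a_l|$.
\item Let $V$ be off the sheets, with $\val V\geqslant2$ and all edges parallel, to $m_j$ if $V$ is over $\fr_j$. Then $V$ contributes only as a trivial vertex.
\item Let $V$ be univalent over $v_j$, with vector $\ell m_j$ and $\ell>0$. Then $N_V=i(-1)^{\ell-1}/(\ell\{\ell\})$.
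\item Let $V$ be a vertex of a sheet, in a toric 3-fold, with horizontal vectors $a_1,\dots,a_k$. Then $N_V=i^{-k}\prod\{|a_l|\}/|a_l|$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) is the correspondence theorem of \cite{Btrop}, in the form \cite[Proposition 7.1]{B}.

In (2) and (3), the curve lies in a fiber of the ruling of $Y_V$ defined by the direction of the edges. In (2), represent the classes $\pi_e$ by distinct general fibers. If there are two incoming edges, no curve satisfies the conditions. Otherwise the curve is a cover of a general fiber, totally ramified at its two boundary points. The normal bundle is trivial and gives a second factor $\lambda_g$, and $\lambda_g^2=0$ for $g>0$.

In (3), the curve is an $\ell$-fold cover of the strict transform of the fiber through the blown-up point. Its contribution is computed in \cite[Lemma 5.9]{B}, from \cite{BP}.

In (4), the case $k=0$ is the computation of (2) in other coordinates. Let $k=1$. After a change of coordinates preserving the height, the three vectors are $(0,0,1)$, $(\ell,0,0)$ and $(-\ell,0,-1)$, with $\ell=|a_1|$. They lie in a coordinate plane. The insertions fix the remaining coordinate, and fix the first two ends within that plane. So (1) gives $N_V=i^{-1}\{\ell\}/\ell$.

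For $k\geqslant2$, make the upper edge vertical by a shear. Degenerate $\PP^1$ to a chain, and put the $k$ horizontal legs at distinct heights. The tropical curves are balanced and have one sheet. A component of its complement is attached to it at a single point and has at most one leg. By Lemma \ref{lem_graph}(3), it has a leg and lies on the line of that leg. By Lemma \ref{lem_glue} and (2), the only contribution comes from the curve with $k$ trivalent vertices along the sheet. The bounded edges have weight one, so the contribution is the product of the values for $k=1$.
\end{proof}

\subsection{End of the proof of Proposition \ref{prop_deg}}
Let $I(\gamma)\neq0$, and erase the trivial vertices off the sheets. By Proposition \ref{prop_class} and Lemma \ref{lem_glue}, the horizontal part consists of $r$ components without cycles, each with one leg. Apply Lemma \ref{lem_graph}(3) to the branch preceding an edge. It shows that every horizontal edge lies on a special line.

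So all edges at a vertex over $\fr_j$ are parallel to $m_j$, and the vertex is univalent by Lemma \ref{lem_vertex}(2). It lies over $v_j$. Otherwise its curve would map to the stratum of $\fr_j$, with the monomial of $L_j$ constant, hence to a point. This would give $k_V=0$, contradicting \eqref{eq_balance}. Its vector is a positive multiple of $m_j$. Otherwise its edge would be a leg, $\gamma$ would have no other vertex, and $p_j$ would be negative.

At every other vertex off the sheets, $Y_V$ is toric and the incoming vectors are not all parallel. The total charge at each $P_\alpha$ is zero, because the sheets are vertical. So $\gamma$ is a connected forest with its unbounded leaves cut at the $v_j$ and with vertical lines added at the sources. Conversely, every connected forest has its inner vertices in the open square, and gives a rigid curve $\gamma$. The $d!$ orderings of the bottom legs cancel the factor $1/d!$.

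It remains to compare weights. The factors $|u_e|$ cancel the denominators in Lemma \ref{lem_vertex}(1). Take a tree with $l_1$ leaves on lines and $l_2$ leaves at sources. Its inner vertices give $i^{1-l_1-l_2}$ and its leaves give $i^{l_1-l_2}$, with product $i(-1)^{l_2}$. So it contributes $i$ times its weight, with $s_{\alpha,a}$ replaced by $-\{|a|\}/|a|$. Together with Proposition \ref{prop_trees}, this proves Proposition \ref{prop_deg}. \qed

\section{Merging the sources}\label{sec_merge}

\subsection{Statement}
In this section $n=0$ and $P_\alpha=(\tau_\alpha,\varepsilon\tau_\alpha)$ are general, with $\tau_1<\dots<\tau_d$ and $\varepsilon>0$. Put
\[M^L=\{a^1<0,\ a^2\geqslant0\}\,,\quad M^R=\{a^1\geqslant0,\ a^2>0\}\,,\quad M^+=M^L\sqcup M^R\,.\]
To any fixed order and for $\varepsilon$ small, the walls with direction in $M^+$ are exactly those above the line of the sources. Consistency above that line gives
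\begin{equation}\label{eq_product}
\prod_{a\in M^+}\exp\Big(\sum_kH_{ka}\hat z^{ka}\Big)=g_1\cdots g_d\,,\qquad g_\alpha=\prod_{a\in M^+}\exp\Big(\sum_ks_{\alpha,ka}\hat z^{ka}\Big)\,.
\end{equation}
Such products are always over primitive vectors, in clockwise order. For $-M^+$ the same holds with the order of the sources reversed. So $H_x$ has a limit $H_x^{(d)}$ as $\varepsilon\to0$.

\begin{thm}\label{thm_merge}
The substitution $s_{\alpha,a}=-\frac{\{|a|\}}{|a|}z_\alpha^a$ sends $H_x^{(d)}$ to $\rho_x\in\Lambda$.
\end{thm}

The substitution makes sense. By Lemma \ref{lem_finite}, only finitely many terms have given charges. The $\nu_\alpha^2$ have a common sign and sum $x^2$, so they are bounded. By Lemma \ref{lem_graph}(1), we have $\nu_1^1+\dots+\nu_\alpha^1\geqslant\min(0,x^1)$. So the result lies in $\Lambda$. On series with these properties the substitution is a ring homomorphism.

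\subsection{The product over a cone}
For a matrix $\bC$, write $\bC^*=(1-\bC)^{-1}$.

\begin{lem}\label{lem_farey}
Let $A,B$ be any invertible $d\times d$ matrices over a field containing $K$. Suppose that $qAB=BRA$, where $R=1-\sv\su$ for a column $\sv$ and a row $\su$. Let $\langle a,b\rangle=1$, and put $\bA=q^{-1/2}A\hat z^a$ and $\bB=q^{-1/2}B\hat z^b$. Define the functions $f_e$ using $W_a=A$ and $W_b=B$. Then
\[\prod_{e\in\NN a+\NN b}f_e=\Phi(\bA,\bB)\coloneqq q^d+\su\bB^*\bA^*\sv\,.\]
\end{lem}

\begin{proof}
We have $1-\su\sv=\det R=q^d$ and $\bA\bB=\bB R\bA$. Put
\[\varphi(\bA)=q^d+\su\bA^*\sv=1+\su\bA\bA^*\sv=\frac{\det(1-R\bA)}{\det(1-\bA)}\,.\]
Since $RA$ is conjugate to $qA$ and $RB$ to $qB$, we have $\varphi(\bA)=f_a$ and $\varphi(\bB)=f_b$.

Let $\bC=\bA\bB=q^{-1/2}AB\hat z^{a+b}$. The pairs $(A,AB)$ and $(AB,B)$ satisfy the hypothesis with the same $R$. We claim that
\begin{equation}\label{eq_farey}
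\Phi(\bA,\bB)=\Phi(\bC,\bB)\,\varphi(\bC)^{-1}\,\Phi(\bA,\bC)\,.
\end{equation}
From $(1-R\bC)\bC^*\sv=\sv\varphi(\bC)$ we get
\begin{equation}\label{eq_resolvent}
\bC^*\sv\varphi(\bC)^{-1}=(R\bC)^*\sv\,.
\end{equation}
Writing $\sv\su=(1-R\bC)-R(1-\bC)$, we deduce
\[\bC^*\sv\varphi(\bC)^{-1}\su\bC^*=\bC^*-(R\bC)^*R\,.\]
From $\bB R\bC=\bC\bB$ we get $\bB(R\bC)^*R\bA=\bC^*\bC$. Now
\[\Phi(\bC,\bB)=\varphi(\bC)+\su\bB^*\bB\bC^*\sv\,,\qquad\Phi(\bA,\bC)=\varphi(\bC)+\su\bC^*\bA\bA^*\sv\,.\]
So the right side of \eqref{eq_farey} is
\[q^d+\su(1+\bB^*\bB)\bC^*(1+\bA\bA^*)\sv-\su\bB^*\bC^*\bC\bA^*\sv=q^d+\su\bB^*\bA^*\sv\,,\]
as claimed.

Put $\Psi(\bA,\bB)=f_b^{-1}\Phi(\bA,\bB)f_a^{-1}$. Then $\Psi(\bA,\bB)-1$ is divisible by $\hat z^{a+b}$, and \eqref{eq_farey} says that $\Psi(\bA,\bB)=\Psi(\bC,\bB)f_{a+b}\Psi(\bA,\bC)$. Iterating produces each primitive vector of the open cone once, in clockwise order, and the remaining factors $\Psi$ tend to $1$.
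\end{proof}

\subsection{Rational expressions}
Return to the matrices of Section \ref{sec_scat}. They satisfy the hypothesis of Lemma \ref{lem_farey} with $\su=(1,\dots,1)$ and $\sv=(1-q)B^{-1}\mathsf b$, where $\mathsf b$ is the column of the $b_\alpha$. Put
\[\sx=q^{-1/2}\hat z^{(1,0)},\quad\sy=q^{-1/2}\hat z^{(0,1)},\quad\bA=A\sx\,,\quad\bB=B\sy\,.\]
We use series $\sum_{k\geqslant0}\sy^kG_k(\sx)$ with rational coefficients, multiplied by the rule $G(\sx)\sy=\sy G(q\sx)$.

By Lemma \ref{lem_farey} and \eqref{eq_resolvent}, the product of the $f_a$ over $M^R$ is the expansion at $\sx=0$ of
\begin{equation}\label{eq_GR}
\begin{aligned}
G_d^R=\Phi(\bA,\bB)\varphi(\bA)^{-1}&=1+\su\bB\bB^*(R\bA)^*\sv\\
&=1+(1-q)\sum_{k\geqslant1}\sy^k\,\su B^{k-1}(1-qA\sx)^{-1}\mathsf b\,.
\end{aligned}
\end{equation}
The pair $(B,A^{-1})$ satisfies the hypothesis with $BRB^{-1}$ in place of $R$. Apply the first line of \eqref{eq_GR} to this pair and to the basis $(0,1),(-1,0)$. We find that the product over $M^L$ is the expansion at $\sx=\infty$ of
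\[G_d^L=1-\su(R\bA)^*(R\bB)^*\sv\,.\]
Using $q^d\sv=R\sv$, we get
\[G_d^L\,\Phi(\bA,\bB)-q^d=\su(R\bA)^*(R\bB)^*\,X\,\bB^*\bA^*\sv\,,\]
where
\begin{align*}
X&=(1-R\bB)(1-R\bA)-R(1-\bA)(1-\bB)-(1-R)\\
&=R(\bB R\bA-\bA\bB)=0\,.
\end{align*}
Therefore, as series with rational coefficients,
\begin{equation}\label{eq_LR}
G_d^LG_d^R=\psi_1\cdots\psi_d\,,\qquad\psi_\alpha=\frac{q(1-\xi_\alpha\sx)}{1-q\xi_\alpha\sx}\,.
\end{equation}

Let $g_\alpha^L,g_\alpha^R$ be the series for $d=1$ in the variables $\xi_\alpha,\eta_\alpha$. The coefficients of all these series, and of their inverses, have poles only in the sets $O_\alpha=q^\Z\xi_\alpha^{-1}$.

\begin{lem}\label{lem_poles}
For $\alpha\leqslant d$, the series $h_{\alpha,d}=G_d^R(\psi_{\alpha+1}\cdots\psi_d)^{-1}(g_\alpha^R)^{-1}$ and its inverse have no pole in $O_\alpha$.
\end{lem}

\begin{proof}
Let $G_k$ be the coefficients of $G_d^R$. By \eqref{eq_GR}, their only pole in $O_\alpha$ is a simple pole at $\sx_0=(q\xi_\alpha)^{-1}$. Write $\operatorname{res}G$ for the value of $(1-q\xi_\alpha\sx)G$ there. The definition of $B$ gives $G_{k-1}(q\sx_0)=(\su B^{k-1})_\alpha$. Hence
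\[\operatorname{res}G_k=(1-q)\,b_\alpha\,G_{k-1}(q\sx_0)\,.\]
We have $\psi_\beta(\sx_0)/\psi_\beta(q\sx_0)=\zeta(\xi_\alpha/\xi_\beta)$. So the functions $\widetilde G_k=G_k/\prod_{\beta>\alpha}\psi_\beta$ satisfy the same relation with $\eta_\alpha$ in place of $b_\alpha$.

On the other hand, $g_\alpha^R=(1-\eta_\alpha\sy)^{-1}(1-\eta_\alpha\sy\psi_\alpha)$. The coefficients $J_k$ of $(\sum\sy^k\widetilde G_k)(1-\eta_\alpha\sy\psi_\alpha)^{-1}$ satisfy
\[J_k(\sx)=\widetilde G_k(\sx)+\eta_\alpha J_{k-1}(q\sx)\psi_\alpha(\sx)\,.\]
Suppose that $J_0,\dots,J_{k-1}$ are regular on $O_\alpha$. Since $\psi_\alpha(q\sx_0)=0$, we have $J_{k-1}(q\sx_0)=\widetilde G_{k-1}(q\sx_0)$. Since $\operatorname{res}\psi_\alpha=q-1$, the two residues at $\sx_0$ cancel, and $J_k$ is regular on $O_\alpha$.

So $h_{\alpha,d}$ is regular on $O_\alpha$. Its coefficient of $\sy^0$ does not vanish there, so its inverse is regular too.
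\end{proof}

\subsection{Proof of Theorem \ref{thm_merge}}
Call a series \emph{left} if it is $1$ plus terms with exponents in $M^L$, and \emph{right} if it is $1$ plus terms with exponents in $M^R$. The product \eqref{eq_product} factors uniquely as a left series $\mathcal G_d^L$ times a right series $\mathcal G_d^R$.

We show by induction on $d$ that these specialize to the expansions of $G_d^L$ at $\infty$ and of $G_d^R$ at $0$. This proves the theorem for $x\in M^+$, because $H_x^{(d)}$ is a universal polynomial in the coefficients of one of the two factors. The case $d=1$ holds by definition.

Write $g_d=g'g''$ and $\mathcal G_{d-1}^Rg'=l'l''$, with $g',l'$ left and $g'',l''$ right. Then
\[\mathcal G_d^L=\mathcal G_{d-1}^Ll'\,,\qquad\mathcal G_d^R=l''g''\,.\]
Let $\FF=K(\xi_1,\dots,\xi_{d-1},\eta_1,\dots,\eta_d)$, let $\sx'=(\xi_d\sx)^{-1}$, and consider the ring $\FF[\![\sx,\sx']\!][\xi_d][\![\sy]\!]$. Grade the factorization $l'l''$ by the pair of exponents coming from $\mathcal G^R_{d-1}$ and from $g'$. Each graded piece is a polynomial in their coefficients. So $l'l''$ specializes to a factorization of $G_{d-1}^Rg_d^L$ in this ring into a left and a right series. Such a factorization is unique, by induction on the degree in $\sy$.

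By \eqref{eq_LR}, we also have
\[G_{d-1}^R\,g_d^L=\big((G_{d-1}^L)^{-1}G_d^L\big)\cdot\big(G_d^R(g_d^R)^{-1}\big)\,.\]
The second factor is $h_{d,d}$. By Lemma \ref{lem_poles}, it has no pole in $O_d$. So its image in our ring is its expansion at $\sx=0$, which is right.

The first factor equals $G_{d-1}^R\psi_d(G_d^R)^{-1}$, which is $h_{\alpha,d-1}h_{\alpha,d}^{-1}$ for every $\alpha<d$. So its poles lie in $O_d$. Its image is therefore its expansion at $\sx=\infty$, which is left. By uniqueness, these two factors are the specializations of $l'$ and $l''$. This completes the induction.

For $x\in-M^+$, rotate the plane by $\pi$. This reverses the order of the sources and inverts the $\xi_\alpha$ and $\eta_\alpha$, so it preserves $\Lambda$. The result just proved then applies with the matrices $A^{-1}$ and $B'$, where
\[B'_{\alpha\beta}=\frac{(1-q)\,b'_\alpha}{1-q\xi_\beta/\xi_\alpha}\,,\qquad b'_\alpha=\eta_\alpha^{-1}\prod_{\beta<\alpha}\zeta(\xi_\alpha/\xi_\beta)\,.\]
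It remains to see that $B'$ is conjugate to $B^{-1}$ by a diagonal matrix. Since $BA-qAB$ has rank one, so does $AB^{-1}-qB^{-1}A$. Hence the matrix with entries $(1-q\xi_\beta/\xi_\alpha)(B^{-1})_{\alpha\beta}$ has rank one. By \eqref{eq_cauchy} for $B$ and its principal minors, $(B^{-1})_{\alpha\alpha}=b'_\alpha$. Two rank one matrices with the same non-zero diagonal entries are conjugate by a diagonal matrix. \qed

\section{End of the proof of Theorem \ref{thm_main}}\label{sec_end}

Let $(c,P)$ be general. Put $P_\alpha=P+\kappa(\tau_\alpha,\varepsilon\tau_\alpha)$, with $\tau,\varepsilon,\kappa$ chosen so that the positions are general. We claim that, to any fixed order, for $\varepsilon>0$ small and then $\kappa>0$ small,
\begin{equation}\label{eq_cluster}
H_x(c,P_1,\dots,P_d)=H_x(c,P)\big|_{s_a=H_a^{(d)}}\,.
\end{equation}

To this order there are finitely many types of trees, and their vertices are affine functions of $\kappa$. So the diagram has a limit as $\kappa\to0$. The limit has the same $H_x$ and is consistent away from $P$. The trees of degree $p=0$ are those of Section \ref{sec_merge}, rescaled. In the limit they form a source at $P$ with coefficients $H_a^{(d)}$. For $p\neq0$, relation \eqref{eq_menelaus} shows that the limit of the root lies on a line which misses $P$. Thus the limit is a consistent completion of the lines $L_j$ and of this one source. Uniqueness of the completion gives \eqref{eq_cluster}.

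Fix $p$. By Lemma \ref{lem_finite}, the monomials of degree $p$ and total charge zero in $\prod_kH_{x_k}(c,P_1,\dots,P_d)$ lie in a finite set independent of the positions. By \eqref{eq_cluster}, the same set works for the product of the right sides. Choose an order which retains this set. Proposition \ref{prop_deg} then gives, in degree $p$,
\[F_d^\bullet(\mathbf x)=i^r\Big\langle\!\Big\langle\prod_kH_{x_k}(c,P)\big|_{s_a=H_a^{(d)}}\Big\rangle\!\Big\rangle\,.\]
The functional $\langle\!\langle-\rangle\!\rangle$ is the substitution of Theorem \ref{thm_merge} followed by $\CT$. The coefficient of $t^p$ is a polynomial in the $H_a^{(d)}$, and the substitution sends $H_a^{(d)}$ to $\rho_a$. This proves Theorem \ref{thm_main}. \qed

\section{Higher tangency along the fibers}\label{sec_nogo}

Let $F^\bullet_{(\mu)}(\mathbf x)$ be defined like $F_1^\bullet(\mathbf x)$, but in degree $\mu$, with one top marking of contact order $(0,\mu)$ and one bottom marking of contact order $(0,-\mu)$. One might hope to compute it by changing the functions at the source. This is impossible.

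\begin{prop}\label{prop_nogo}
For $\mu\geqslant2$, there is no $K$-linear map $\mathbb E\colon K[s_a]\to\C(\!(\hbar)\!)$ such that
\[F_{(\mu)}^\bullet(\mathbf x)=i^r\,\mathbb E\Big(\prod_kH_{x_k}(c,P)\Big)\]
for all $\fm$, all $\mathbf x$ and all general $(c,P)$.
\end{prop}

\begin{proof}
Take first $n=0$, and parallel vectors $x_k$ with sum zero. All contact orders then lie in a plane, and all ends but the bottom one are fixed in that plane. There is one rational tropical curve, with vertices of multiplicities $\mu|x_k|$. As in the case $k=1$ of Lemma \ref{lem_vertex}(4), we obtain
\[\mathbb E\Big(\prod_ks_{x_k}\Big)=\frac1\mu\prod_k\Big(-\frac{\{\mu|x_k|\}}{|x_k|}\Big)\,.\]

Now take $\fm=((0,1))$, $x_1=(2,0)$ and $x_2=(-2,1)$. By Proposition \ref{prop_trees}, the coefficient of $t_1$ in $\{1\}H_{x_1}H_{x_2}$ is
\[s_{(2,0)}\Big(\{2\}s_{(-2,0)}+\tfrac12\{1\}^2s_{(-1,0)}^2\Big)\qquad\text{or}\qquad\{2\}\,s_{(2,-1)}s_{(-2,1)}\,,\]
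according to whether $P$ is to the right or to the left of $L_1$. There are no other terms. Indeed, the wall created by $L_1$ and a leaf of vector $(\pm1,b)$ stays strictly between the rays from $P$ of directions $(\pm1,b)$ and $(\pm1,b+1)$.

The ratio of the values of $\mathbb E$ on these two polynomials is
\[\frac{\cos(\mu\hbar/2)\cos((\mu-1)\hbar/2)}{\cos(\hbar/2)}\,.\]
It would have to be $1$, which happens only for $\mu=1$.
\end{proof}

\begin{thebibliography}{GPS10}

\bibitem[AC14]{AC} D.~Abramovich and Q.~Chen. Stable logarithmic maps to Deligne-Faltings pairs II. {\em Asian J. Math.} 18, 2014.

\bibitem[AW18]{AW} D.~Abramovich and J.~Wise. Birational invariance in logarithmic Gromov-Witten theory. {\em Compos. Math.} 154, 2018.

\bibitem[AG22]{AG} H.~Arg\"uz and M.~Gross. The higher-dimensional tropical vertex. {\em Geom. Topol.} 26, 2022.

\bibitem[Bou19]{Btrop} P.~Bousseau. Tropical refined curve counting from higher genera and lambda classes. {\em Invent. Math.} 215, 2019.

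\bibitem[Bou20a]{B} P.~Bousseau. The quantum tropical vertex. {\em Geom. Topol.} 24, 2020. arXiv:1806.11495.

\bibitem[Bou20b]{Bmir} P.~Bousseau. Quantum mirrors of log Calabi-Yau surfaces and higher genus curve counting. {\em Compos. Math.} 156, 2020.

\bibitem[BP05]{BP} J.~Bryan and R.~Pandharipande. Curves in Calabi-Yau threefolds and topological quantum field theory. {\em Duke Math. J.} 126, 2005.

\bibitem[DP22]{DP} N.~Do and B.~Parker. The tropological vertex. arXiv:2205.02555.

\bibitem[FS15]{FS} S.~A. Filippini and J.~Stoppa. Block-G\"ottsche invariants from wall-crossing. {\em Compos. Math.} 151, 2015.

\bibitem[Gr\"a20]{Gr} T.~Gr\"afnitz. Tropical correspondence for smooth del Pezzo log Calabi-Yau pairs. arXiv:2005.14018.

\bibitem[Gro10]{G} M.~Gross. Mirror symmetry for $\PP^2$ and tropical geometry. {\em Adv. Math.} 224, 2010.

\bibitem[GPS10]{GPS} M.~Gross, R.~Pandharipande and B.~Siebert. The tropical vertex. {\em Duke Math. J.} 153, 2010.

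\bibitem[GS13]{GS} M.~Gross and B.~Siebert. Logarithmic Gromov-Witten invariants. {\em J. Amer. Math. Soc.} 26, 2013.

\bibitem[KSU25]{KSU} P.~Kennedy-Hunt, Q.~Shafi and A.~Urundolil Kumaran. Refined curve counting with descendants and quantum mirrors. arXiv:2502.17236.

\bibitem[KS06]{KS} M.~Kontsevich and Y.~Soibelman. Affine structures and non-Archimedean analytic spaces. In {\em The unity of mathematics}, Progr. Math. 244, 2006.

\bibitem[MR23]{MR1} D.~Maulik and D.~Ranganathan. Logarithmic enumerative geometry for curves and sheaves. arXiv:2311.14150.

\bibitem[MR26]{MR2} D.~Maulik and D.~Ranganathan. The GW/PT conjectures for toric pairs. arXiv:2603.07772.

\bibitem[Mik17]{M} G.~Mikhalkin. Quantum indices and refined enumeration of real plane curves. {\em Acta Math.} 219, 2017.

\bibitem[Neg23]{N} A.~Negu\c t. The $R$-matrix of the quantum toroidal algebra. {\em Kyoto J. Math.} 63, 2023.

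\bibitem[Obl04]{O} A.~Oblomkov. Double affine Hecke algebras and Calogero-Moser spaces. {\em Represent. Theory} 8, 2004.

\bibitem[OP10]{OP} A.~Okounkov and R.~Pandharipande. Quantum cohomology of the Hilbert scheme of points in the plane. {\em Invent. Math.} 179, 2010.

\bibitem[OZ81]{OZ} R.~P. Osborne and H.~Zieschang. Primitives in the free group on two generators. {\em Invent. Math.} 63, 1981.

\bibitem[Par17]{P} B.~Parker. Three dimensional tropical correspondence formula. {\em Comm. Math. Phys.} 353, 2017.

\bibitem[Ran22]{R} D.~Ranganathan. Logarithmic Gromov-Witten theory with expansions. {\em Algebr. Geom.} 9, 2022.

\bibitem[Ran26]{R2} D.~Ranganathan. An invitation to the enumerative geometry of degenerations. arXiv:2602.20840.

\bibitem[RS86]{RS} S.~N.~M. Ruijsenaars and H.~Schneider. A new class of integrable systems and its relation to solitons. {\em Ann. Physics} 170, 1986.

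\bibitem[Wil98]{W} G.~Wilson. Collisions of Calogero-Moser particles and an adelic Grassmannian. {\em Invent. Math.} 133, 1998.

\end{thebibliography}

\end{document}
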